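\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1\mid#2\rangle}
\newcommand{\ang}{\measuredangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Catching a reduced polytope by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez Merino, Jahn, Polyanskii, and Wachsmuth \cite{GJPW} that three-dimensional Euclidean space contains reduced polytopes. Up to a scaling of the axes, our example has integer vertices with coordinates between $-5$ and $5$, and its minimum width is determined by testing eight directions by hand. We also give a short proof of the necessary condition for reducedness due to the same authors.
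\end{abstract}

\noindent\textbf{MSC(2020):} 52B10

\section{Introduction}\label{sec:intro}
No part of a body of constant width can be cut off without lowering its minimum width. Heil \cite{Heil} called the convex bodies with this property \emph{reduced}. They are the natural candidates whenever a monotone functional is to be minimized for prescribed minimum width, as the volume is in P\'al's problem \cite{Pal}; see the survey \cite{LM}.

Regular polygons with an odd number of vertices are reduced, and Lassak \cite{Lassak90} asked whether any polytope of dimension $d\geq 3$ is. The first results were negative. Among the polytopes ruled out were
\begin{itemize}
\item simplices \cite{MW,MS} and, more generally, pyramids \cite{AMa},
\item simple polytopes and polytopes having fewer facets than vertices \cite{AMb}.
\end{itemize}
For $d=3$, Polyanskii \cite{Pol} found a further obstruction and proposed an example with eight vertices. Gonz\'alez Merino, Jahn, and Wachsmuth \cite{GJW} showed that this example is not reduced and repaired it by splitting four of its vertices. The resulting polytope with twelve vertices appears in the joint paper \cite{GJPW}, and we know of no other existence proof. Its coordinates solve a system of four polynomial equations of degree up to six. The solution is approximated by Newton's method, Kantorovich's theorem is invoked for its existence, and the remaining distances between antipodal faces are evaluated numerically.

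The aim of this note is a proof which needs none of these steps. We keep the symmetric pattern of twelve points from \cite{GJW,GJPW} and change two things. First, we fix a polytope with small integer vertices and adapt the Euclidean norm to it. The polynomial system is thereby replaced by two \emph{linear} equations. Second, we bound the width in all directions by five chords and the triangle inequality, so that neither the faces of the polytope nor its antipodal pairs have to be listed.

The existence proof occupies Section~\ref{sec:example} and uses only the definitions. It is independent of Section~\ref{sec:obstruction}, where we shorten the proof of the obstruction \cite[Theorem~3.1]{GJPW}. In Section~\ref{sec:family}, we extend the example to a family with three degrees of freedom, as was done in \cite{GJPW}.

\section{Notation and definitions}
We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the standard inner product and norm of $\RR^3$, $\co$ for the convex hull, and $\ang(x,y)\in[0,\pi]$ for the angle between non-zero vectors. A \emph{convex body} is a compact convex set with interior points. For a compact convex set $K$ and $u\in\RR^3$, let
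\[
w(K,u):=\max_{x\in K}\ip{u}{x}-\min_{x\in K}\ip{u}{x}=\max_{x,y\in K}\ip{u}{x-y}.
\]
Thus $w(K,\cdot)$ is the support function of the difference body $K-K$. The \emph{minimum width} of $K$ is $\omega(K):=\min_{u\neq 0}w(K,u)/\norm{u}$.

\begin{definition}
A convex body $K$ is \emph{reduced} if every convex body properly contained in $K$ has minimum width less than $\omega(K)$.
\end{definition}

\begin{definition}
Two faces of a polytope $P$ are \emph{strictly antipodal at distance $c>0$} if they are the intersections of $P$ with two parallel supporting planes at distance $c$.
\end{definition}

\section{An obstruction to reducedness}\label{sec:obstruction}
In a reduced polytope $P$, each vertex is strictly antipodal to some facet at distance $\omega(P)$, see \cite[Theorem~4]{AMb}. The next result restricts the way such pairs can fit together. It contains \cite[Theorem~3.1]{GJPW}, where our $v_j$ is called $v_{j,1}$; we omit the hypotheses which are not needed.

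\begin{theorem}\label{thm:obstruction}
Let $P\subseteq\RR^3$ be a three-dimensional polytope, $F$ a facet with vertices $a_1,\ldots,a_k$ in cyclic order, and $v$ a vertex. Let $vv_1,\ldots,vv_k$ be some of the edges at $v$, also in cyclic order, with indices read modulo $k$. Then at least one of the following statements fails.
\begin{enumerate}
\item[(a)] $F$ and $v$ are strictly antipodal at distance $\omega(P)$.
\item[(b)] For each $j$, the edge $a_{j-1}a_j$ is strictly antipodal to $vv_j$.
\item[(c)] For each $j$, one of the facets at $v$ between $vv_j$ and $vv_{j+1}$, say $F_j$, is strictly antipodal to $a_j$ at distance $\omega(P)$.
\end{enumerate}
\end{theorem}

Like \cite{Pol,GJPW}, which trace the idea to Steinitz \cite{Steinitz}, we add up angles. The three lemmas on spherical caps in \cite{GJPW} are replaced by one auxiliary point $z$, classically known as a limiting point of a sphere and a plane.

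\begin{proof}
Assume (a)--(c), with $v=0$ and $\omega(P)=1$. Let $u$ be the outer unit normal of $F$, and $u_j$ the inner unit normal of $F_j$. Then $\ip{u}{a_j}=\ip{u_j}{a_j}=1$, and $\ip{u_j}{\cdot}\geq 0$ on $P$. The unit ball lies in $P-P$ and touches its facets $F$ and $a_j-F_j$ at $u$ and $u_j$. These points are relatively interior to those facets, since a ball has only one tangent plane at each boundary point. In particular, $b_j:=a_j-u_j\in F_j$, and
\[
\norm{b_j}^2=\norm{a_j}^2-1=\norm{a_j-u}^2>0.
\]

Fix $j$. By (b), there is a unit vector $n\perp v_j$ with $\ip{n}{a_{j-1}}=\ip{n}{a_j}=c\geq 1$. Choose a real root $\lambda$ of $\lambda^2-2c\lambda+1=0$ and put $z:=\lambda n$. For $i\in\{j-1,j\}$, we get
\[
\norm{a_i-z}^2=\norm{a_i}^2-1
\qquad\text{and}\qquad
\ip{a_i-z}{v_j}=\ip{a_i}{v_j}\geq\ip{b_i}{v_j}.
\]
Hence the triangles $a_{j-1}ua_j$ and $a_{j-1}za_j$ are congruent, and $\ang(a_i-z,v_j)\leq\ang(b_i,v_j)$. The triangle inequality for angles gives
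\[
\ang(a_{j-1}-u,a_j-u)=\ang(a_{j-1}-z,a_j-z)\leq\ang(b_{j-1},v_j)+\ang(v_j,b_j).
\]
As $u$ is relatively interior to $F$, summation over $j$ yields
\[
2\pi\leq\sum_{j=1}^k\bigl(\ang(v_j,b_j)+\ang(b_j,v_{j+1})\bigr).
\]
Since $b_j\in F_j$, the $j$th term is at most the sum of the angles at $v$ of the facets between $vv_j$ and $vv_{j+1}$. But the facet angles at a vertex add up to less than $2\pi$, a contradiction.
\end{proof}

\section{An explicit reduced polytope}\label{sec:example}
Let $Q:=\co(V)$, where $V$ consists of the twelve points
\begin{equation}\label{eq:points}
(\pm3,0,-4),\qquad(0,\pm3,4),\qquad(\pm1,\pm5,1),\qquad(\pm5,\pm1,-1),
\end{equation}
all signs being independent.

\begin{theorem}\label{thm:main}
Let $\alpha:=3744/53$, $\beta:=2669/53$, and $T:=\diag(\alpha^{-1/2},\alpha^{-1/2},\beta^{-1/2})$. Then $TQ$ is a reduced polytope in $\RR^3$ of minimum width $1$.
\end{theorem}

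We first explain the constants. The maps $(x,y,z)\mapsto(-x,y,z)$ and $(x,y,z)\mapsto(y,x,-z)$ generate a group $G$ of isometries which commute with $T$. The set $V$ is the union of the $G$-orbits of $(-3,0,-4)$ and $(-5,-1,-1)$. To these two points we assign the directions $p:=(1,0,1)$ and $q:=(8,5,6)$. Their inner products with the points \eqref{eq:points} are
\[
\begin{array}{lllll}
p:\quad&-4\pm3,&4,&1\pm1,&-1\pm5,\\[2pt]
q:\quad&-24\pm24,\quad&24\pm15,\quad&6\pm8\pm25,\quad&-6\pm40\pm5.
\end{array}
\]
They range from $-7$ to $4$ and from $-51$ to $39$, and we read off:
\begin{equation}\label{eq:contacts}
\begin{aligned}
w(Q,p)&=11,&&\text{and $(-3,0,-4)$ is the only minimizer of $\ip{p}{\cdot}$ on $Q$;}\\
w(Q,q)&=90,&&\text{and $(-5,-1,-1)$ is the only minimizer of $\ip{q}{\cdot}$ on $Q$.}
\end{aligned}
\end{equation}
For $u=(x,y,z)$, consider the norm
\[
N(u):=\norm{T^{-1}u}=\sqrt{\alpha(x^2+y^2)+\beta z^2}.
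\]
Every compact convex set $K$ satisfies $w(TK,T^{-1}u)=w(K,u)$, and so
\begin{equation}\label{eq:omega}
\omega(TK)=\min_{u\neq0}\frac{w(K,u)}{N(u)}.
\end{equation}
We want this quotient to equal $1$ for $K=Q$ at both $p$ and $q$. This amounts to
\begin{equation}\label{eq:linear}
\alpha+\beta=11^2,\qquad 89\alpha+36\beta=90^2,
\end{equation}
and the constants in Theorem~\ref{thm:main} are the solution of \eqref{eq:linear}. The following lemma says that no direction gives a smaller quotient.

\begin{lemma}\label{lem:width}
We have $w(Q,u)\geq N(u)$ for all $u\in\RR^3$.
\end{lemma}

\begin{proof}
Both sides are invariant under $G$ and under $u\mapsto-u$, hence under all sign changes of coordinates and the exchange of the first two. So we may assume that $u$ lies in the cone $C:=\{(x,y,z):x\geq y\geq0,\ z\geq0\}$.

To eight vectors of $C$ we attach numbers $m$ as follows.
\[
\begin{array}{c|cccccccc}
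&u_1&u_2&u_3&u_4&u_5&u_6&p&q\\
&(1,0,0)&(1,1,0)&(0,0,1)&(1,1,1)&(3,0,2)&(11,5,9)&(1,0,1)&(8,5,6)\\\hline
\rule{0pt}{12pt}N^2&\alpha&2\alpha&121-\alpha&121+\alpha&484+5\alpha&9801+65\alpha&121&8100\\
m&10&12&8&14&30&120&11&90
\end{array}
\]
Since $70<\alpha<70.7$, we have $N<m$ in the first six columns, while $N=m$ in the last two. These vectors generate five convex cones $C_i$, each of which comes with a difference $d_i$ of two points of $V$.
\[
\begin{array}{c|l|r@{{}={}}r@{{}-{}}l|l}
&\text{generators }g&\multicolumn{3}{c|}{d_i}&\ip{g}{d_i}\\\hline
\rule{0pt}{12pt}C_1&u_1,u_2,u_5,u_6,q&(10,2,0)&(5,1,-1)&(-5,-1,-1)&10,\,12,\,30,\,120,\,90\\
C_2&u_2,u_4,q&(6,6,2)&(1,5,1)&(-5,-1,-1)&12,\,14,\,90\\
C_3&u_4,u_6,q&(5,4,5)&(0,3,4)&(-5,-1,-1)&14,\,120,\,90\\
C_4&u_5,u_6,p&(8,1,3)&(5,1,-1)&(-3,0,-4)&30,\,120,\,11\\
C_5&u_3,u_4,u_6,p&(3,3,8)&(0,3,4)&(-3,0,-4)&8,\,14,\,120,\,11
\end{array}
\]
The last column shows that $\ip{g}{d_i}=m(g)\geq N(g)$ for each generator $g$ of $C_i$. For $u=\sum_g\lambda_g g\in C_i$ with $\lambda_g\geq0$, it follows that
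\[
N(u)\leq\sum_g\lambda_gN(g)\leq\sum_g\lambda_g\ip{g}{d_i}=\ip{u}{d_i}\leq w(Q,u).
\]

It remains to see that the five cones cover $C$. Represent each ray of $C$ by its point in the plane $x+z=1$, so that $C$ becomes the triangle $u_1u_2u_3$. The relations
\[
u_4=u_2+u_3,\quad u_5=3u_1+2u_3,\quad u_6=5u_4+2u_5,\quad 3p=u_3+u_5,\quad 2q=2u_2+3u_4+u_6
\]
place the other points as in Figure~\ref{fig:cover}. The triangle $u_3u_4u_5$ is $C_4\cup C_5$, the quadrilateral $u_1u_2u_6u_5$ lies in $C_1$, and $q$ splits the remaining triangle $u_2u_4u_6$ into $C_2$, $C_3$, and a part of $C_1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,line join=round]
\coordinate (U1) at (0,0);
\coordinate (U2) at (8,0);
\coordinate (U3) at (0,6);
\coordinate (U4) at (3,3.75);
\coordinate (U5) at (0,1.5);
\coordinate (U6) at (1.5,2.625);
\coordinate (P) at (0,3.5);
\coordinate (Q) at (3.6,2.2);
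\draw (U1)--(U2)--(U3)--cycle;
\draw (U4)--(U5) (P)--(U6)--(Q)--(U2) (Q)--(U4);
\draw[dotted] (U6)--(U2);
\foreach \n in {U1,U2,U3,U4,U5,U6,P,Q} \fill (\n) circle (1.8pt);
\node[left] at (U1) {$u_1$};
\node[right] at (U2) {$u_2$};
\node[left] at (U3) {$u_3$};
\node[above right] at (U4) {$u_4$};
\node[left] at (U5) {$u_5$};
\node at (1.6,2.25) {$u_6$};
\node[left] at (P) {$p$};
\node at (3.8,2.45) {$q$};
\node at (2.5,0.9) {$C_1$};
\node at (4.55,2.1) {$C_2$};
\node at (2.7,2.85) {$C_3$};
\node at (0.5,2.55) {$C_4$};
\node at (1.2,4) {$C_5$};
\end{tikzpicture}
\caption{The five cones of Lemma~\ref{lem:width} in a cross-section of $C$ (not to scale).}
\label{fig:cover}
\end{figure}

The last step is the easy direction of Lassak's characterization of reduced polytopes \cite{Lassak06}, whose argument we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:width}, equation \eqref{eq:omega}, and $w(Q,p)=N(p)$ give $\omega(TQ)=1$. In particular, $TQ$ has interior points. A convex body $K\subsetneq Q$ misses a point of $V$. Applying an element of $G$, which does not change $\omega(TK)$, we may assume that this point is $(-3,0,-4)$ or $(-5,-1,-1)$. By \eqref{eq:contacts} and the compactness of $K$, we then have $w(K,p)<11=N(p)$ or $w(K,q)<90=N(q)$. Thus $\omega(TK)<1$ by \eqref{eq:omega}.
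\end{proof}

\section{Enlarging the catch}\label{sec:family}
The six strict inequalities in the proof of Lemma~\ref{lem:width} leave room for perturbation.

\begin{corollary}
For all $(r,t,h,\ell,s)$ sufficiently close to $(3,4,1,5,1)$, there are $\alpha,\beta>0$ such that $\diag(\alpha^{-1/2},\alpha^{-1/2},\beta^{-1/2})$ maps the convex hull $Q$ of
\[
(\pm r,0,-t),\qquad(0,\pm r,t),\qquad(\pm h,\pm\ell,s),\qquad(\pm\ell,\pm h,-s)
\]
onto a reduced polytope.
\end{corollary}

\begin{proof}
Keep $u_1,\ldots,u_6$, and let the $d_i$ move with the points. Put $p:=((t+s)/\ell,0,1)$, and let $q$ be the normal with last coordinate $6$ of the plane through $(0,r,t)$, $(h,\ell,s)$, and $(\ell,h,-s)$. Then the four points which maximized $\ip{p}{\cdot}$ remain tied, and so do the three which maximized $\ip{q}{\cdot}$. By continuity, they remain maximizers, and the two minimizers remain unique. Hence $\ip{p}{d_i}=w(Q,p)$ for $i=4,5$ and $\ip{q}{d_i}=w(Q,q)$ for $i=1,2,3$. Define $\alpha,\beta$ by $N(p)=w(Q,p)$ and $N(q)=w(Q,q)$, a small perturbation of the non-singular system \eqref{eq:linear}. The strict inequalities at $u_1,\ldots,u_6$ persist, $p$ stays between $u_3$ and $u_5$, and $q$ stays inside $u_2u_4u_6$. So the proofs of Section~\ref{sec:example} apply.
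\end{proof}

The scaling does not affect the ratios $r/\ell$, $h/\ell$, and $s/t$, so the family has three degrees of freedom.

\section{Concluding remarks}
The equations \eqref{eq:linear} suffice because the number of vertex orbits equals the dimension of the space of $G$-invariant quadratic forms. The same device is available for other groups and in higher dimensions, where the difficulty is to find points for which the analogue of Lemma~\ref{lem:width} holds. We do not settle Lassak's question for $d\geq4$, which is, as far as we know, still open.

\end{document}
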